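\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\cH{{\cal H}}
\def\cF{{\cal F}}
\def\cV{{\cal V}}
\def\R{\mathbb{R}}
\def\tr{{\rm Tr}\,}
\def\Re{{\rm Re}\,}
\def\la{\langle}
\def\ra{\rangle}
\newcommand{\head}[1]{\bigskip\noindent{\it #1:}\\}
\newcommand{\stm}[1]{\medskip\noindent{\bf #1.}\ }
\newcommand{\pf}{\smallskip\noindent{\it Proof.}\ }
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\begin{center}
{\Large\bf Exact Feynman Graphs and the Mass Spectrum\\[2mm] of Two D-Particles}

\vspace{.3cm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The joining and splitting of two D-particles has been argued to generate the Feynman graphs of a light-cone field theory as $\alpha'\to0$. For the maximally supersymmetric model we prove an exact version at every $\alpha'$. The Euclidean propagator is a convergent sum of tree and loop graphs, made of free D-particle lines and a discrete tower of massive lines. We then count the tower. It has $E^{18}/(8!\,18!)+O(E^{69/4})$ states below the internal energy $E$, and all but $O(E^{17})$ of them are exactly stable. The same formula counts all bound states embedded in the continuum of the $SU(2)$ BFSS Hamiltonian between any fixed positive energy and $E$.
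\end{abstract}

A light-cone Feynman graph is a history in which particles move freely, merge and separate. Matrix theory \cite{BFSS} has room for all such histories in one quantum mechanics, since widely separated blocks of the matrices behave as separate particles. It is natural to ask whether its time evolution really is a sum of graphs, and which particles run along their lines.

Fatollahi \cite{Fat} argued that for $\alpha'\to0$ two D-particles of mass $m_0$ are free until they meet. He obtained a tree amplitude proportional to
\begin{equation}\label{old}
\sum_n\frac{4m_0\,C_n}{q_\mu q^\mu-M_n^2},
\end{equation}
where the $M_n$ come from the eigenvalues of the relative Hamiltonian, and he suggested that paths with loops complete this to a perturbation series. The argument is heuristic. It does not determine the $M_n$ or the $C_n$, and it does not control the series. It also expands the relative propagator in discrete eigenstates, whereas the supersymmetric Hamiltonian has spectrum $[0,\infty)$ \cite{dWLN}.

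Much more is known today. There is a bound state at zero energy \cite{Yi,SS,OA1}, and its tail gives the three-graviton coupling \cite{HM,SZ}. Asymptotic completeness at finite rank is the subject of \cite{Qi}. Closest to this letter is \cite{OA2}, which shows that two D-particles have infinitely many bound states of positive energy. These lie in representations of $Spin(9)$ that a separated pair cannot carry \cite{OA2,SZ}. Sethi \cite{Sethi} gives an estimate uniform in the spin, and finds the lowest energy at large spin in a family of these representations. To our knowledge the bound states have not been counted.

Two results are proved in this letter. Theorem 1 turns (\ref{old}) into one term of an exact, convergent graph expansion. Theorem 2, the main result, is a Weyl law with an explicit constant and a power-saving remainder. It holds both for the masses in the graphs and for the true bound states, including those in representations that also contain scattering states.

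We remove the centre of mass. If the bosonic Lagrangian is normalised as $m_0\tr(\frac12(D_tX_i)^2+\frac14(2\pi\alpha')^{-2}[X_i,X_j]^2)$, the relative Hamiltonian is $\varepsilon H$, where $\varepsilon=[4m_0(2\pi\alpha')^2]^{-1/3}$ and
\begin{equation}\label{H}
H=B+Y,\quad B=-\Delta+V,\quad V=\sum_{a<b}|x_a\wedge x_b|^2,\quad Y=i\epsilon_{abc}\,x^i_a\,\theta_b\gamma^i\theta_c .
\end{equation}
So $\alpha'$ only sets the units. Here $x$ is a real $9\times3$ matrix with columns $x_a$. The 48 fermions obey $\{\theta_{a\alpha},\theta_{b\beta}\}=\delta_{ab}\delta_{\alpha\beta}$ and act on a space $\cF$ of dimension $2^{24}$. The Hilbert space $\cH$ is the part of $L^2(\R^{27})\otimes\cF$ invariant under the gauge group $SO(3)$. The group $Spin(9)$ commutes with $H$ and $B$.

The sixteen supercharges form a spinor of $Spin(9)$. We fix one of them,
\begin{equation}\label{Q}
Q=-i\Gamma\cdot\nabla+W(x),\qquad Q^2=H\ \hbox{ on }\cH .
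\end{equation}
The 27 matrices $\Gamma$ are constant and Hermitian, and $W$ is Hermitian and linear in the $x_a\wedge x_b$ \cite{dWLN,FGHHY}. Both $Q$ and $H\ge0$ are essentially self-adjoint on smooth states of compact support \cite{Ch}.

We write $h$ and $b$ for the quadratic forms of $H$ and $B$, and $\|f\|_1^2=\|f\|^2+\|\nabla f\|^2$. A {\it test function} has compact support and finite $\|\cdot\|_1$. The letter $C$ denotes constants that may change from line to line. We have
\begin{equation}\label{basic}
\|Y(x)\|\le C|x|,\qquad \|W(x)\|^2\le CV(x),\qquad B\ge8|x| .
\end{equation}
The last bound is the sum of three oscillator inequalities $-\Delta_{x_b}+|x_a\wedge x_b|^2\ge8|x_a|$, as in \cite{Simon}. Hence $B$ is strictly positive with compact resolvent, and $h\le Cb$.

\head{Separated D-particles}
We need the usual Born--Oppenheimer channel \cite{dWLN,FGHHY}, with error bounds that hold at all energies and spins. Let $r\ge s_2\ge s_3$ be the singular values of $x$. Outside a null set,
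\[
x=r\,e\,n^T+y,\qquad e\in S^8,\quad n\in S^2,\quad y\in e^\perp\otimes n^\perp\cong\R^{16},
\]
uniquely up to $(e,n)\to(-e,-n)$. Let $Dy$ be the part of $dy$ in $e^\perp\otimes n^\perp$. Differentiating the constraints $e^Ty=0$ and $yn=0$ gives
\begin{equation}\label{metric}
|dx|^2=dr^2+|r\,de-y\,dn|^2+|r\,dn-y^Tde|^2+|Dy|^2 .
\end{equation}
The volume element is therefore $r^{10}j\,dr\,de\,dn\,dy$, with $j=\det(1-y^Ty/r^2)\le1$. The potential is $V=r^2|y|^2+s_2^2s_3^2$. The vector $z=re\in\R^9$ is the relative position.

A gauge rotation sets $n=(0,0,1)$. Then $\cF=S\otimes\cF'$, where $\theta_3$ acts on $S={\bf44}\oplus{\bf84}\oplus{\bf128}$. The matrix $Y(en^T)=2i\theta_1(e\cdot\gamma)\theta_2$ acts on $\cF'$ with eigenvalues $-16,-14,\dots,16$. The lowest is simple. Its unit eigenvector $\Omega_e$ can be chosen covariant under $Spin(9)$, because $Spin(8)$ has no nontrivial character. The transverse oscillator
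\[
T_r=-\Delta_y+r^2|y|^2+rY(en^T)
\]
thus has kernel $\exp(-r|y|^2/2)\,S\otimes\Omega_e$ and gap $2r$.

Fix a large $r_0$ and let $r>r_0$. Multiply $\exp(-r|y|^2/2)$ by a smooth radial cutoff, equal to 1 for $|y|\le\frac12$ and to 0 for $|y|\ge1$. Normalise the result in the measure $j\,dy$ and call it $\Phi_r$. Put
\begin{equation}\label{J}
(Jf)(x)=(2\pi)^{-1/2}r^{-1}\,\Phi_r(y)\,f(z)\otimes\Omega_e .
\end{equation}
The residual gauge symmetry imposes only the exchange rule $f(-z)=(-1)^Ff(z)$ \cite{FGHHY,SZ}. Let $\cH_{\rm free}$ be the part of $L^2(\R^9;S)$ that obeys this rule. Then $J$ is an isometry from its functions on $|z|>r_0$ into $\cH$, and it commutes with $Spin(9)$.

Let $\nabla_z=(\partial_r,r^{-1}\nabla_e)$, taken with $Dy=0$, and set
\[
\|\phi\|_\parallel^2=\|\phi\|^2+\int_{r>r_0,\,|y|<1}|\nabla_z\phi|^2dx\ \le\ C\,b(\phi).
\]

\stm{Lemma 1}{\it Let $\rho\ge2r_0$. Let $\phi\in\cH$ and $f\in\cH_{\rm free}$ be test functions, with $f=0$ for $|z|<\rho$. With $C$ independent of $\rho$:

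(a) $\|J^*\phi\|_1\le C\|\phi\|_\parallel$ and $\|Jf\|_\parallel\le C\|f\|_1$;

(b) $|h(\phi,Jf)-\la\nabla J^*\phi,\nabla f\ra|\le C\rho^{-1/2}\|\phi\|_\parallel\|f\|_1$;

(c) if $J^*\phi=0$ for $|z|>3\rho$, then $b(\phi)\le C\,(h(\phi)+\rho\|\phi\|^2)$.}

\pf Errors below are measured in $L^2(j\,dy)$ at fixed $z$. The functions $\Phi_r$ and $j$ do not change when $e$ moves with $Dy=0$. Also $\partial_r\Phi_r$, $\partial_rj$ and $\nabla_z\Omega_e$ are $O(1/r)$. Hence
\begin{equation}\label{comm}
\nabla_zJf=J\nabla f+O(1/r)f,\qquad \nabla J^*\phi=J^*\nabla_z\phi+O(1/r)\phi ,
\end{equation}
which proves (a).

Moving $n$ with $Dy=0$ is a gauge rotation, so $|\nabla_n\phi|\le C|\phi|$. For $|y|<1$, (\ref{metric}) then gives
\[
\nabla\phi^\dagger\!\cdot\nabla\phi'=\nabla_z\phi^\dagger\!\cdot\nabla_z\phi'+\nabla_y\phi^\dagger\!\cdot\nabla_y\phi'
+O(1/r)(|\phi|+|\nabla_z\phi|)(|\phi'|+|\nabla_z\phi'|).
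\]
Take $\phi'=Jf$. By (\ref{comm}), the first term gives $\la\nabla J^*\phi,\nabla f\ra$ within the error allowed in (b). Integrate the second term by parts and add $V+Y$. The result is the scalar product of $\phi$ with
\[
\bigl(T_r-\nabla_y\log j\cdot\nabla_y+s_2^2s_3^2+Y(y)\bigr)Jf .
\]
Since $\Phi_r$ has width $r^{-1/2}$, these four terms are respectively exponentially small, $O(r^{-2})$, $O(r^{-2})$ and $O(r^{-1/2})$ relative to $Jf$. This proves (b).

For (c), fix $r>3\rho$ and keep only $|\nabla_y\phi|^2$ from the kinetic energy, as (\ref{metric}) permits. Choose $\chi_1(y)^2+\chi_2(y)^2=1$, with $\chi_1=1$ for $|y|\le1$ and $\chi_1=0$ for $|y|\ge2$. We use the localisation identity
\begin{equation}\label{IMS}
|\nabla\phi|^2=\sum_i|\nabla(\chi_i\phi)|^2-\sum_i|\nabla\chi_i|^2|\phi|^2 .
\end{equation}
On the support of $\chi_2$ we have $V+Y\ge r^2-Cr\ge2r$. For the other piece put $\Psi=j^{1/2}\chi_1\phi\in L^2(dy)$. Conjugation by $j^{1/2}$ adds a bounded potential, and $Y(y)$ is bounded there. So the energy of this piece is at least $\la\Psi,(T_r-C)\Psi\ra$.

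Now $\Psi$ is orthogonal to $j^{1/2}\Phi_r\,S\otimes\Omega_e$, and $j^{1/2}\Phi_r$ is within $O(r^{-2})$ of the normalised Gaussian. The energy is therefore at least $(2r-C)\|\Psi\|^2$. For large $r_0$, the whole fibre contributes at least $r$ times its squared norm. In the region $r\le3\rho$ we simply use $Y\ge-C\rho$. Altogether,
\[
\la\phi,r\phi\ra\le h(\phi)+C\rho\|\phi\|^2 .
\]
Since $b(\phi)\le h(\phi)+C\la\phi,r\phi\ra$, (c) follows.\done

\head{Amplitudes at finite $\alpha'$}
We call a joined pair a {\it dimer}, and define its state space by removing the free channel at large distance:
\[
\cH_{\rm dim}=\{\phi\in\cH:\ J^*\phi=0\hbox{ for }|z|>3\rho\}.
\]
The idea is that of Feshbach's closed channels \cite{Fe}, and of the cut-off Laplacian on a surface with cusps \cite{CdV}.

Free lines should propagate on all of $\R^9$. Inside $|z|<3\rho$ they then duplicate states already in $\cH_{\rm dim}$. To account for this we add to $H$ a decoupled spectator: the Dirichlet Laplacian $-\Delta_D$ on the space $\tilde\cH$ of free wave functions restricted to that ball.

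Let $c=\cos\vartheta(|z|/\rho)$ and $s=\sin\vartheta(|z|/\rho)$, where $\vartheta$ is smooth, equals 0 on $[0,1]$, and equals $\pi/2$ on $[2,\infty)$. For $(f,\phi)\in\cH_{\rm free}\oplus\cH_{\rm dim}$ put $u=J^*\phi$ and define
\begin{equation}\label{U}
U(f,\phi)=(\psi,\tilde f),\qquad \psi=\phi+Jk,\quad k=sf-(1-c)u,\quad \tilde f=cf-su .
\end{equation}
We have $J^*\psi=cu+sf$. So $U$ rotates the pair $(u,f)$ at each $z$ and leaves the rest of $\phi$ alone. It is unitary onto $\cH\oplus\tilde\cH$ and commutes with $Spin(9)$. If $f$ is supported in $|z|\ge2\rho$, then $U(f,0)=(Jf,0)$.

\stm{Theorem 1}{\it Fix $\rho$ sufficiently large. There is an operator $K\ge0$ on $\cH_{\rm dim}$ with discrete spectrum, $K\phi_n=E_n\phi_n$, such that, as quadratic forms,
\begin{equation}\label{Lee}
U^*\bigl(H\oplus(-\Delta_D)\bigr)U=H_0+\cV,\qquad H_0=(-\Delta)\oplus K .
\end{equation}
The interaction $\cV$ has no dimer--dimer matrix elements. Put $G_0=(E-H_0)^{-1}$. For $f,f'$ supported in $|z|\ge2\rho$,
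\begin{equation}\label{series}
\la Jf',(E-H)^{-1}Jf\ra=\sum_{p\ge0}\la f',G_0(\cV G_0)^pf\ra .
\end{equation}
The series converges geometrically for all complex $E$ with
\begin{equation}\label{region}
{\rm dist}(E,[0,\infty))\ge C_0\,\rho^{-1/2}(|E|+\rho),
\end{equation}
where $C_0$ does not depend on $\rho$. The corresponding series for $\la Jf',e^{-\tau H}Jf\ra$ converges for every $\tau>0$.}

\medskip
We prove (\ref{Lee}) here and the convergence under the next heading. For test functions define $t(f,\phi)=h(\psi)+\|\nabla\tilde f\|^2$. By Lemma 1(a,b),
\[
h(\psi)=h(\phi)+\|\nabla(u+k)\|^2-\|\nabla u\|^2+O(\rho^{-1/2})\bigl(\|f\|_1^2+b(\phi)\bigr).
\]
The pair $(u+k,\tilde f)$ is a rotation of $(u,f)$ through an angle whose gradient is $O(1/\rho)$. Therefore
\begin{equation}\label{t}
\bigl|\,t(f,\phi)-\|\nabla f\|^2-h(\phi)\bigr|\le\delta\,\bigl(\|f\|_1^2+b(\phi)\bigr),\qquad\delta=C\rho^{-1/2}.
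\end{equation}
By Lemma 1(c), for large fixed $\rho$ the form norm of $t$ is equivalent to $(\|f\|_1^2+b(\phi))^{1/2}$. The map $U$ sends pairs of test functions onto the pairs in which $\psi$ is a test function and $\tilde f$ lies in the Dirichlet form domain. These are a form core. So the closure of $t$ is the form of the left side of (\ref{Lee}), and (\ref{t}) holds on its whole domain.

Let $K$ be the operator of the closed form $t(0,\phi)$. By (\ref{t}) and Lemma 1(c),
\begin{equation}\label{KB}
b(\phi)\le C\la\phi,(K+\rho)\phi\ra ,
\end{equation}
so $K$ has compact resolvent. Define $\cV$ by (\ref{Lee}). Its dimer--dimer block vanishes by construction, and (\ref{t}) and (\ref{KB}) give
\begin{equation}\label{rel}
\pm\cV\le C\delta\,(H_0+\rho).
\end{equation}

The matrix elements of $\cV$ are the vertices. Two D-particles join into the dimer $n$ with amplitude $v_n(f)=\la\phi_n,\cV f\ra$, and the splitting amplitude is its conjugate. There is also a quartic vertex $\la f',\cV f\ra$, a direct interaction between the free lines.

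Now restore the total transverse momentum $\vec q$. The pair has $q_-=2m_0$ and $q_+=\vec q^{\,2}/4m_0+\varepsilon E$, so $q_\mu q^\mu=4m_0\varepsilon E$. The amputated graph with one dimer line is
\begin{equation}\label{tree}
\sum_n\frac{4m_0\,C_n}{q_\mu q^\mu-M_n^2},\qquad M_n^2=4m_0\varepsilon E_n,\quad C_n=\varepsilon^2\,\overline{v_n(f')}\,v_n(f).
\end{equation}
This is (\ref{old}). By (\ref{rel}), $\sum_n|v_n(f)|^2/(E_n+\rho)$ is finite whenever $\|f\|_1$ is. For such wave packets (\ref{tree}) converges absolutely away from its poles and is meromorphic in $q_\mu q^\mu$.

\head{Summing the loop diagrams}
In each term of (\ref{series}), write every $G_0$ as the free two-particle propagator plus $\sum_n|\phi_n\ra\la\phi_n|/(E-E_n)$. This lists the time-ordered graphs with $p$ vertices. Each internal pair of free lines closes a loop.

Let $d={\rm dist}(E,[0,\infty))\le|E|$. By (\ref{rel}),
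\[
\bigl\|\,|G_0|^{1/2}\,\cV\,|G_0|^{1/2}\bigr\|\le C\delta\,\sup_{\lambda\ge0}\frac{\lambda+\rho}{|\lambda-E|}\le2C\delta\,\frac{|E|+\rho}{d}.
\]
For a suitable $C_0$ this is at most $\frac12$ in the region (\ref{region}). The graphs with $p$ vertices then sum to an operator of norm at most $2^{-p}/d$, and the sum over $p$ is $(E-H_0-\cV)^{-1}$. With (\ref{Lee}) this proves (\ref{series}).

Next take $C\delta\le\frac12$ in (\ref{rel}). The forms $H_0+\kappa\cV$, for $|\kappa|<2$, are a holomorphic family of closed sectorial forms. Their semigroups are therefore holomorphic in $\kappa$ for each $\tau>0$ \cite[Chs.~VII, IX]{Kato}, and the Taylor series converges in norm at $\kappa=1$. Its coefficients are the inverse Laplace transforms of the resolvent terms, that is, the same graphs integrated over their vertex times. This completes the proof of Theorem 1.\done

\head{Particle content of the field theory}
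Let ${\cal Y}_\ell$ be the spherical harmonics of degree $\ell$ on $S^8$. For a finite-dimensional representation $\Sigma$ of $Spin(9)$, let $\cH_\Sigma\subset\cH$ be the sum of the isotypic components whose type occurs in some ${\cal Y}_\ell\otimes\Sigma$. Free pairs carry only the types in $\cH_S$. On its complement $J^*=0$, so
\begin{equation}\label{stable}
\cH_S^\perp\subset\cH_{\rm dim},\qquad K=H\ \hbox{ on }\cH_S^\perp,\qquad v_n=0\ \hbox{ if }\phi_n\in\cH_S^\perp .
\end{equation}
Dimers in $\cH_S^\perp$ are exact bound states and do not depend on $\rho$. This is the protection mechanism of \cite{OA2,SZ,Sethi}. We choose each $\phi_n$ in $\cH_S$ or in $\cH_S^\perp$, and count eigenvalues with multiplicity.

\stm{Theorem 2}{\it Fix $E_*>0$, and let $N(E)$ be the number of eigenvalues of the $SU(2)$ BFSS Hamiltonian (\ref{H}) in $[E_*,E]$. As $E\to\infty$,
\begin{equation}\label{Weyl}
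N(E)=\frac{E^{18}}{8!\,18!}+O(E^{69/4}).
\end{equation}
The number of dimers with $E_n\le E$ obeys the same formula. In either count, only $O(E^{17})$ states lie in $\cH_S$.}

\medskip
In particular, the masses in (\ref{tree}) satisfy
\begin{equation}\label{masses}
M_n^2=4m_0\,\varepsilon\,(8!\,18!\;n)^{1/18}\bigl(1+O(n^{-1/24})\bigr),
\end{equation}
and at most $O(n^{17/18})$ of the first $n$ residues are nonzero.

The usual Weyl theorem does not apply, because $H$ has infinitely many states below every positive energy. We first count states in a ball of radius $2\sqrt E$. We then show that this count is essentially that of $\cH_S^\perp$. Finally we bound the eigenvalues in $\cH_S$, where the min--max principle gives no information about $H$.

\head{Phase space of a joined pair}
Put $G=x^Tx$ and $I=\tr G-G$. Let $T(x)\omega$ be the variation of $x$ under an infinitesimal gauge rotation $\omega$, so that $|T(x)\omega|^2=\omega^TI\omega$. The smallest eigenvalue of $I$ is $\sigma^2$, where $\sigma(x)=|y|$ is the distance from $x$ to the matrices of rank at most one. Note that
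\begin{equation}\label{sigma}
\tfrac13|x|^2\sigma^2\le V\le|x|^2\sigma^2 .
\end{equation}
Where $\sigma>0$ the gauge action is free. The 24-dimensional orbit space has volume element $d\nu=dx/(8\pi^2\sqrt{\det I})$.

Adding a tenth row $\omega^T$ to $x$ changes $V$ into $V+\omega^TI\omega$. Integrating over $\omega$ gives
\[
8\pi^{7/2}\int e^{-V}d\nu=\int_{\R^{10\times3}}e^{-V}dx .
\]
The right side is a known Yang--Mills integral \cite{KS}. We evaluate it because we also need a moment.

On positive $3\times3$ matrices let $d\mu(G)=(\det G)^{-2}dG$. For $s>1$,
\[
\int e^{-\tr G}(\det G)^s\,d\mu=\Gamma_3(s)=\pi^{3/2}\,\Gamma(s)\Gamma(s-\tfrac12)\Gamma(s-1).
\]
By Wishart's formula, Lebesgue measure on $\R^{10\times3}$ pushes forward to $\pi^{15}\Gamma_3(5)^{-1}(\det G)^5d\mu$. Substitute $A=(\det G)\,G^{-1}$. Then $V=\tr A$ and $\det A=(\det G)^2$. Also $d\mu(A)=2\,d\mu(G)$, since the substitution inverts the part of determinant one and squares the scale. The integral is therefore $\pi^{15}\Gamma_3(\frac52)/(2\Gamma_3(5))=\pi^{31/2}/7!$, and
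\begin{equation}\label{vol}
\int e^{-V}d\nu=\frac{\pi^{12}}{8!}.
\end{equation}
Moreover $|x|^4\le(\tr G)^2\le(\tr A)^4/\det A$. Since $\frac52-1>1$, the integral $\int|x|^4e^{-V}d\nu$ is finite. Homogeneity and (\ref{sigma}) now give, for $0\le p\le4$,
\begin{equation}\label{mom}
\int_{V\le E}|x|^p\,d\nu=c_p\,E^{6+p/4},\qquad\int_{V\le E}\sigma^{-p}\,d\nu\le CE^{6-p/4},\qquad c_0=\frac{\pi^{12}}{6!\,8!}.
\end{equation}
The classical number of states, with the factor $2^{24}$ for the fermions, is
\begin{equation}\label{class}
\frac{2^{24}}{(2\pi)^{24}}\,\frac{\pi^{12}}{12!}\int(E-V)_+^{12}\,d\nu=\frac{E^{18}}{8!\,18!}.
\end{equation}

We also need a quantum version of the moment bound. Let $p_\beta(x,x')$ be the scalar heat kernel of $-\Delta+V$, and let $P_\beta(x)=\int p_\beta(x,gx)\,dg$ be its gauge average. The trace density of $e^{-\beta B}$ on $\cH$ is at most $2^{24}P_\beta$.

\stm{Lemma 2}{\it For $E\ge1$, $\int_{|x|>\sqrt E}P_{1/E}\,dx\le CE^{17}$. Consequently, for fixed $C_1$, a space of states supported in $|x|\ge\sqrt E$ on which $b(\psi)\le C_1E\|\psi\|^2$ has dimension $O(E^{17})$.}

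\pf Let $p^0$ be the free heat kernel and $\beta\le1$. Jensen's inequality in the Feynman--Kac formula gives
\[
p_\beta(x,gx)\le\frac1\beta\int_0^\beta d\tau\int dw\;p^0_\tau(x,w)\,e^{-\beta V(w)}\,p^0_{\beta-\tau}(w,gx).
\]
As a function of $x$, the product of the free kernels is $p^0_\beta(w,gw)$ times a Gaussian probability density. Its variance is $O(\beta)$, and its mean lies on the segment from $w$ to $g^{-1}w$. Its fourth moment is thus at most $C(|w|^4+1)$.

For $g=\exp\omega$ with $|\omega|\le\pi$ we have $|w-gw|^2\ge4\pi^{-2}\,\omega^TI(w)\,\omega$. Hence $\int p^0_\beta(w,gw)\,dg\le C\beta^{-12}(\det I(w))^{-1/2}$. By (\ref{mom}),
\[
\int|x|^4P_\beta\,dx\le C\beta^{-12}\int(|w|^4+1)\,e^{-\beta V}d\nu\le C\beta^{-19}.
\]
Taking $\beta=1/E$ proves the first claim. For the second, each unit vector of the space has $\la\psi,e^{-B/E}\psi\ra\ge e^{-C_1}$ by Jensen's inequality. Sum this over an orthonormal set and use the first claim.\done

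\head{Counting states in a ball}
Let $H_E$ be the operator $H$ on gauge-invariant states in the ball $|x|<2\sqrt E$, with Dirichlet conditions. Let $\Pi$ be its spectral projector on energies at most $E$, and put $n(E)=\tr\Pi$.

We use Ivrii's local Weyl law \cite[Ch.~4]{Iv1}; see also Theorem 2.1.6(iii) and Remark 2.1.7(i) of \cite{Iv2}. The case we need is as follows. Let ${\cal A}\ge-1$ be self-adjoint. Suppose that, on smooth $\mathbb C^m$-valued functions supported in a unit coordinate ball of $\R^d$, it acts as
\begin{equation}\label{loc}
-\hbar^2\partial_i\,a^{ij}\partial_j+{\cal U}+\hbar\,(A^j\,\hbar\partial_j+A^0).
\end{equation}
Here $a^{ij}$ is scalar and uniformly positive, ${\cal U}$ is scalar with $|{\cal U}|+|\nabla{\cal U}|$ bounded away from zero, and $A^j,A^0$ are matrices. Then, for smooth $\chi$ supported in the half ball,
\begin{equation}\label{Ivrii}
\tr\,\chi\,{\bf1}({\cal A}\le0)=\frac{m}{(2\pi\hbar)^d}\int_{a^{ij}p_ip_j+{\cal U}\le0}\chi\,d\xi\,dp+O(\hbar^{1-d}).
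\end{equation}
The error is uniform when the two lower bounds, and bounds on the derivatives of the coefficients and of $\chi$, are fixed. The use of a scaling function below also follows Ivrii.

\stm{Lemma 3}{\it $n(E)=E^{18}/(8!\,18!)+O(E^{69/4})$.}

\pf Call a point {\it regular} if $|x|\le\sqrt E$, $\sigma\ge E^{-1/8}$ and $V\le2E$. We first show that the other points contribute $O(E^{17})$ to $\tr\Pi$.

In the ball, $\|Y\|\le C\sqrt E$. From $\Pi\le e^{1-H_E/E}$ and the Feynman--Kac formula, the trace density of $\Pi$ is at most $CP_{1/E}\le CE^{27/2}$. The region $|x|>\sqrt E$ contributes $O(E^{17})$ by Lemma 2. The region $\sigma<E^{-1/8}$ has Lebesgue measure at most $CE^{11/2}E^{-16/8}$, so it too contributes $O(E^{17})$.

For the region $V>2E$, put $w=\eta\,(\sqrt V-\sqrt{3E/2})_+$. Since $|\nabla\sqrt V|\le C|x|$, a small fixed $\eta$ gives $|\nabla w|^2\le E/8$. An eigenfunction with eigenvalue $E'\le E$ obeys Agmon's identity
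\[
h(e^w\psi)=\int(E'+|\nabla w|^2)\,e^{2w}|\psi|^2dx .
\]
Where $V\ge3E/2$ we have $V+Y\ge5E/4$ for large $E$, and elsewhere $w=0$. It follows that $\|e^w\psi\|\le C\|\psi\|$. So the weight of $\psi$ in $V>2E$ is exponentially small in $\sqrt E$. Since $n(E)$ is polynomially bounded, this region is negligible.

Now let $x_0$ be regular and put $\sigma_0=\sigma(x_0)$. For a small constant $\kappa$, consider the slice
\[
x=x_0+\kappa\sigma_0\,\xi,\qquad|\xi|<1,\qquad\xi\hbox{ orthogonal to the gauge orbit at }x_0 .
\]
It meets each orbit at most once. To see this, suppose that a rotation $g$, of angle $\varphi$ and axis $\omega$, sends $x_0+a$ to $x_0+a'$, both in the slice. Then
\[
(g-1)x_0=a'-ga=(a'-a)-(g-1)a .
\]
Taking norms gives $\sin(\varphi/2)\le\kappa$. Taking the scalar product with $T(x_0)\omega$ gives $\sin\varphi\le\kappa\varphi$. Hence $\varphi=0$.

Consider the 24 unit vectors along the slice together with the three columns of $T(x)I(x_0)^{-1/2}$. They form an orthonormal frame at $\xi=0$. The frame is affine in $\xi$ with slope $O(\kappa)$, because $I(x_0)\ge\sigma_0^2$. By gauge invariance, the derivatives along the last three vectors act as constant matrices of size $O(1/\sigma_0)$. After absorbing the volume density, $-\Delta/E$ therefore has the form of the kinetic and lower-order terms of (\ref{loc}), with bounds independent of $x_0$ and $E$. Here $a^{ij}$ is the inverse of the rescaled orbit-space metric, and
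\[
d=24,\qquad m=2^{24},\qquad\hbar=(\kappa\sigma_0\sqrt E)^{-1}\le CE^{-3/8}.
\]

On the slice $\sigma_0|x|\le C\sqrt E$, by (\ref{sigma}). So ${\cal U}=V/E-1$ and $Y/(\hbar E)$ are bounded polynomials in $\xi$ of fixed degree, and their derivatives are bounded as well. Furthermore $\sigma|\nabla V|\ge y\cdot\nabla V\ge2V$, which bounds $|{\cal U}|+|\nabla_\xi{\cal U}|$ away from zero. Thus (\ref{Ivrii}) applies to ${\cal A}=H_E/E-1$, uniformly in $x_0$.

In the orbit space, take a maximal disjoint family of balls with regular centres $x_k$ and radii $\kappa\sigma(x_k)/20$. Since $\sigma$ is 1-Lipschitz, the corresponding charts have bounded overlap. They carry cutoffs $\chi_k\ge0$ with uniformly bounded $\xi$-derivatives, such that $\sum\chi_k\le1$, with equality at regular points. By (\ref{mom}), the errors in (\ref{Ivrii}) add up to at most
\[
C\sum_k\bigl(\sigma(x_k)\sqrt E\bigr)^{23}\le CE^{23/2}\int_{V\le CE}\sigma^{-1}d\nu\le CE^{69/4}.
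\]
The main terms add up to (\ref{class}) with $\sum\chi_k$ inserted in the integral. Removing this factor costs at most
\[
CE^{12}\int_{V\le E}\bigl(E^{-2}|x|^4+E^{-1/2}\sigma^{-4}\bigr)\,d\nu\le CE^{17}.
\]
This proves the lemma.\done

\head{Removing the ball}
Choose radial functions with $\chi_1^2+\chi_2^2=1$ and gradients $O(E^{-1/2})$, where $\chi_1$ is supported in $|x|<2\sqrt E$ and $\chi_2$ in $|x|>\sqrt E$. They preserve every $Spin(9)$ sector. Apply (\ref{IMS}) and the min--max principle, for either $h$ or $b$. For large $E$, the number of states below $E$ is then at most the sum of the numbers below $E+1$ for the inner and outer Dirichlet problems. We call this the {\it splitting bound}.

\stm{Lemma 4}{\it For each fixed $\Sigma$, both $H_E$ and $B$ have only $O(E^{17})$ eigenvalues at most $E$ in $\cH_\Sigma$.}

\pf In the ball, if $h$ or $b$ is at most $E+1$ on a subspace, then $-\Delta+|x|^2$ is at most $CE$ there. The eigenstates of this oscillator below $CE$ are a Gaussian times $\cF$-valued polynomials of degree at most $L=O(E)$.

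Consider an irreducible type contained in ${\cal Y}_\ell\otimes\Sigma$. Its multiplicity among these polynomials is at most the dimension of the space of $Spin(9)$-equivariant polynomial maps
\[
(x_0,x_1,x_2,x_3)\in(\R^9)^4\ \longrightarrow\ \Sigma^*\otimes\cF
\]
that are homogeneous of degree $\ell$ in $x_0$ and of degree at most $L$ in the rest. Such a map is determined by its values for $x_0=(1,0,\dots,0)$, $x_1\in\R^2$, $x_2\in\R^3$ and $x_3\in\R^4$. These values form a polynomial in nine variables, so the multiplicity is $O(L^9)$.

Comparing highest weights shows that only $\ell\le L+C$ can occur. Since $\dim{\cal Y}_\ell\le C(\ell+1)^7$, the total dimension is $O(L^{9+8})$. This bounds the inner problem for both forms. For $B$, the splitting bound and Lemma 2 finish the proof.\done

Let $N_\perp(E)$ count the eigenvalues of $H$ on $\cH_S^\perp$, where the spectrum is discrete by (\ref{stable}). The min--max principle and Lemma 4 give $N_\perp(E)\ge n(E)-O(E^{17})$. On $\cH_S^\perp$, Lemma 1(c) gives $b\le C(h+1)$. The splitting bound and Lemma 2 then give $N_\perp(E)\le n(E+1)+O(E^{17})$. By Lemma 3,
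\begin{equation}\label{perp}
N_\perp(E)=\frac{E^{18}}{8!\,18!}+O(E^{69/4}).
\end{equation}
By (\ref{KB}) and Lemma 4, $K$ has $O(E^{17})$ further eigenvalues below $E$, namely those in $\cH_S$. This proves Theorem 2 for the dimers.

\head{Bound states in the scattering sectors}
It remains to bound the number of eigenvalues of $H$ in $\cH_S$. Virial identities are a standard tool for embedded eigenvalues. Applied to the supercharge, such an identity shows that every bound state has a fixed fraction of its norm in the dimer space, however large its energy.

\stm{Lemma 5}{\it Given $E_*>0$, fix $\rho$ sufficiently large. There are $c_*,C_*>0$ with the following property. If $Q\psi=\lambda\psi$, $\|\psi\|=1$, $E=\lambda^2\ge E_*$ and $(f,\phi)=U^*(\psi,0)$, then
\[
\|\phi\|^2\ge c_*,\qquad b(\phi)\le C_*E .
\]}

\pf Until the last step, constants are independent of $\rho$. The pair $(f,\phi)$ is an eigenvector of $t$. Test its equation against $(f,0)$ and $(0,\phi)$, and use the polarised form of (\ref{t}):
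\[
\|\nabla f\|^2\le E+\delta\bigl(\|f\|_1^2+b(\phi)\bigr),\qquad h(\phi)\le E\|\phi\|^2+\delta\bigl(\|f\|_1^2+b(\phi)\bigr).
\]
For small $\delta$, these inequalities and Lemma 1(c) give
\begin{equation}\label{up}
b(\phi)\le C(E+\rho)\|\phi\|^2+C\delta\,(E+1).
\end{equation}

Write $\psi=\phi+Jk$ as in (\ref{U}). Here $\|k\|\le2$, $\|k\|_1<\infty$, and $k=0$ for $|z|<\rho$. Since $x\cdot\nabla=r\partial_r+y\cdot\nabla_y$, (\ref{J}) shows that $|x|^{-1}x\cdot\nabla Jk$ is square integrable. Hence so is $|x|^{-1}x\cdot\nabla\psi$.

Let $\zeta=\zeta_0(|x|/L)$, where $0\le\zeta_0\le1$ is smooth, has compact support and equals 1 on $[0,1]$. Put $A=\zeta\,x\cdot\nabla+\frac12{\rm div}(\zeta x)$. This operator is antisymmetric, and $\psi$ is smooth by elliptic regularity, so $\la\psi,[Q,A]\psi\ra=0$. As $W$ is homogeneous of degree two,
\[
[Q,A]=\zeta\,(Q-3W)-i(\Gamma\cdot\nabla\zeta)\,x\cdot\nabla-\tfrac i2\,\Gamma\cdot\nabla{\rm div}(\zeta x).
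\]
The last term has purely imaginary expectation. The expectation of the middle term is at most $C\|\psi\|_{L^2(|x|>L)}\,\||x|^{-1}x\cdot\nabla\psi\|$, which tends to zero. Taking real parts,
\begin{equation}\label{virial}
\lim_{L\to\infty}\la\psi,\zeta W\psi\ra=\lambda/3 .
\end{equation}

The free channel contributes almost nothing to (\ref{virial}). Indeed $W(ren^T)=0$, so $W(x)$ is $W(y)$ plus a term linear in $y$. The linear term drops out of $\la Jk,\zeta WJk\ra$, because $\zeta$, $\Phi_r$ and $j$ are even in $y$. The term $W(y)$ contributes $O(1/\rho)$. The terms of $\la\psi,\zeta W\psi\ra$ that contain $\phi$ are at most $C\|W\phi\|\le Cb(\phi)^{1/2}$, by (\ref{basic}). Combining this with (\ref{up}) and (\ref{virial}),
\[
E\le Cb(\phi)+C\rho^{-2}\le C(E+\rho)\|\phi\|^2+C\delta\,(E+1).
\]
Fix $\rho$ so large that the last term is at most $E/2$ for all $E\ge E_*$. Then $\|\phi\|^2\ge c_*$, and (\ref{up}) gives $b(\phi)\le C_*E$.\done

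Take any finite set of eigenvectors of $H$ in $\cH_S$ with energies in $[E_*,E]$. Together with their images under $Q$, they span a $Q$-invariant space. Since $Q$ is a spinor component, this space lies in $\cH_\Sigma$ with $\Sigma=S\otimes({\bf1}\oplus{\bf16})$. Choose in it an orthonormal basis $\psi_1,\dots,\psi_m$ of eigenvectors of $Q$, and let $\varphi_1,\dots,\varphi_m\in\cH_\Sigma$ be their dimer components.

Let $\Pi'$ be the spectral projector of $B$ in $\cH_\Sigma$ on energies at most $2C_*E/c_*$. Lemma 5 gives $\|(1-\Pi')\varphi_i\|^2\le c_*/2$, and hence $\|\Pi'\varphi_i\|^2\ge c_*/2$. The map $\psi_i\mapsto\varphi_i$ is a linear contraction, so by Lemma 4
\[
\tfrac12\,c_*\,m\le\sum_i\|\Pi'\varphi_i\|^2\le\tr\Pi'=O(E^{17}).
\]
Thus $H$ has $O(E^{17})$ eigenvalues in $[E_*,E]$ on $\cH_S$. Together with (\ref{perp}), this completes the proof of Theorem 2.\done

For two D-particles, the field theory behind the joining and splitting graphs therefore has an infinite tower of particles with masses (\ref{masses}), and almost none of them can decay. The stable masses and the law (\ref{Weyl}) are properties of $H$ alone. The vertices and the remaining dimer masses depend on $\rho$, as bare parameters do, and we have not shown that the vertices are local or Lorentz covariant. Convergence is proved in Euclidean time and for the complex energies (\ref{region}), not on the mass shell. The case of three or more D-particles, and the comparison with eleven-dimensional supergravity proposed in \cite{Fat}, are not settled here.

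\end{document}
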